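\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of a finiteness theorem]{A short proof of the finiteness theorem for sums of generalized polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kane and Yang proved that a weighted sum of generalized $m_i$-gonal numbers with $\lcm(m_1-2,\ldots,m_r-2)\leq\MM$ is universal as soon as it represents the positive integers up to a constant $\Gamma_{\MM}\ll_{\varepsilon}\MM^{43+\varepsilon}$. We give a short arithmetic proof which needs no modular forms, local densities, or machine computation. It lowers the exponent to $37$ and applies under the weaker hypothesis that each $m_i-2$ is at most $\MM$.
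\end{abstract}

\maketitle

\section{Introduction}

By the Conway--Schneeberger $15$-theorem \cite{Bhargava,Conway}, a positive-definite quadratic form with an integral Gram matrix represents all positive integers once it represents $1,\ldots,15$. This paper concerns a finiteness theorem of the same kind for the \textit{generalized $m$-gonal numbers}
$$
P_m(x)\coloneqq\frac{(m-2)x^2-(m-4)x}{2}\qquad(m\geq3,\ x\in\ZZ).
$$
By a \textit{sum} with $r$ terms we mean a polynomial
$$
F(x_1,\ldots,x_r)=a_1P_{m_1}(x_1)+\cdots+a_rP_{m_r}(x_r),
$$
where $1\leq a_1\leq\cdots\leq a_r$ and $m_1,\ldots,m_r\geq3$ are integers. It \textit{represents} the elements of $F(\ZZ^r)$, and it is \textit{universal} if these include all positive integers. The \textit{truant} $t(F)$ is the least positive integer that $F$ misses, with $t(F)\coloneqq\infty$ if there is none.

When all the $m_i$ are equal to a fixed $m$, the finite truants have a maximum $\gamma_m$. For instance, $\gamma_3=8$ by Bosma and Kane \cite{BosmaKane} and $\gamma_5=109$ by Ju \cite{Ju}. Kane and Liu \cite{KaneLiu} obtained $m-4\leq\gamma_m\ll_{\varepsilon}m^{7+\varepsilon}$, and Kim and Park \cite{KimPark} sharpened the upper bound to $\gamma_m\ll m$.

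In view of the lower bound, a finiteness theorem for mixed sums must restrict the $m_i$. Kane and Yang \cite[Theorem 1.1]{KaneYang} introduced the class $\mathcal{C}_{\MM}$ of sums with $\lcm(m_1-2,\ldots,m_r-2)\leq\MM$ and proved the following, with an ineffective implied constant.

\begin{theorem}[Kane--Yang]
\label{thm::KY}
Let $\MM\geq1$ be an integer. There is a least constant $\Gamma_{\MM}>0$ such that a sum in $\mathcal{C}_{\MM}$ is universal precisely when it represents all positive integers $n\leq\Gamma_{\MM}$. It satisfies $\Gamma_{\MM}\ll_{\varepsilon}\MM^{43+\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

Their proof treats sums with at most four terms with the help of a computer search. For five terms, it compares the Eisenstein and cuspidal parts of a theta series, which requires explicit local density formulae and estimates for Petersson norms and for Fourier coefficients of half-integral weight cusp forms. We deduce Theorem \ref{thm::KY} instead from a stronger statement that has a direct proof.

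\begin{theorem}
\label{thm::main}
There is an absolute constant $C$ such that, for every integer $\MM\geq1$, every non-universal sum $F$ with $\max_i(m_i-2)\leq\MM$ satisfies
$$
t(F)\leq C\,\MM^{37}.
$$
\end{theorem}

The point is that there is no need to stop at five terms. A compactness argument bounds the finite truants of sums with \emph{any} fixed number of terms. We may therefore assume that $F$ begins with as many terms as we wish, with absolutely bounded coefficients. One group of these terms represents every residue class to every modulus. Fifteen further terms specialize to $W^2(z_1^2+z_2^2+z_3^2)$ with $W\ll\MM^9$, so they represent a whole arithmetic progression. Together the two groups represent all large integers.

Several ingredients come from earlier work. Kim and Park \cite[Section 3]{KimPark} split a sum with equal $m_i$ into a part that covers residue classes and a part that represents a progression, and they find the progression on the hyperplane where the linear terms vanish. We follow them in both respects. Their lattice does not depend on $m$, which lets them apply Tartakowsky's theorem. Ours varies with the $m_i$, and we get a uniform bound from the descent behind the Aubry--Davenport--Cassels lemma and Cassels' theorem on small zeros of quadratic forms \cite{BirchDavenport,Cassels}. The descent is written out in full below. The compactness argument builds on the observation, used in \cite[Lemma 2.1]{KaneYang}, that $0$ and $1$ are the only small values of $P_m$ when $m$ is large.

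We use only the following textbook results without proof.
\begin{enumerate}
\item \textit{Hensel's lemma} \cite[Chapter II, \S2.2 and \S3.3]{Serre}. A simple root modulo $p$ of a polynomial over $\ZZ_p$ lifts to a root in $\ZZ_p$. The elements of $1+p\ZZ_p$ for odd $p$, and those of $1+8\ZZ_2$, are squares.
\item \textit{Meyer's theorem} \cite[Chapter IV, \S3.2]{Serre}. An indefinite quadratic form over $\QQ$ of rank at least five has a non-trivial rational zero.
\item \textit{The three-square theorem} \cite[Chapter IV, Appendix]{Serre}, in the following case. Every positive integer congruent to $1$ modulo $4$ is a sum of three squares of integers.
\end{enumerate}

\begin{remark}
Like the implied constant in Theorem \ref{thm::KY}, the constant $C$ is ineffective. The only ineffective step is Lemma \ref{lem::compactness}. We do not reprove the supplementary results on effectivity and on ternary sums in \cite[Theorems 1.4--1.6]{KaneYang}.
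\end{remark}

The paper proceeds as follows. Section \ref{sec::truants} contains the compactness argument. Residue classes are treated in Section \ref{sec::local} and the arithmetic progression in Section \ref{sec::progression}. The two theorems are proved in Section \ref{sec::main}.

\section{Elementary Properties of Truants}
\label{sec::truants}

We have $P_m(0)=0$ and $P_m(1)=1$, while
\begin{equation}
\label{eqn::gap}
P_m(x)=(m-3)\frac{x(x-1)}{2}+\frac{x(x+1)}{2}\geq m-3\qquad\text{for }x\in\ZZ\setminus\{0,1\}.
\end{equation}
In particular, the values of $P_m$ are non-negative integers. We allow the empty sum, whose truant is $1$.

\begin{lemma}
\label{lem::compactness}
For each $k\geq0$, the truants of the non-universal sums with at most $k$ terms have a finite maximum $\tau_k$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of non-universal sums, all with the same number $r$ of terms, whose truants tend to infinity. After passing to a subsequence, each of the $2r$ parameters $a_i,m_i$ is either constant or tends to infinity. Let $F'$ be the first sum of this subsequence and put $n\coloneqq t(F')$. Choose a later sum $F$ such that $t(F)>n$ and all its non-constant parameters exceed $n+3$.

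Take a representation $n=\sum_ia_iP_{m_i}(x_i)$ by $F$ and consider a non-zero summand. Since $a_i\leq n$, the parameter $a_i$ is constant. Either $m_i$ is constant too, or $m_i-3>n$, in which case \eqref{eqn::gap} forces $x_i=1$ and the summand equals $a_i$. In both cases the summand is a value of the $i$-th term of $F'$. The same is true of a zero summand. Hence $F'$ represents its own truant, a contradiction.
\end{proof}

Clearly $1=\tau_0\leq\tau_1\leq\cdots$. Write $F_j$ for the sum of the first $j$ terms of $F$. The next lemma is the usual escalation step \cite{Bhargava}.

\begin{lemma}
\label{lem::escalation}
Suppose that $\tau_k<t(F)<\infty$. Then $F$ has more than $k$ terms, and for $0\leq j\leq k$ we have
$$
a_{j+1}\leq\tau_j\qquad\text{and}\qquad t(F_j)>j.
$$
\end{lemma}
\begin{proof}
The first claim follows from the definition of $\tau_k$. For $j\leq k$, the sum $F_j$ is not universal, so $n\coloneqq t(F_j)\leq\tau_j<t(F)$. Thus $F$ represents $n$, and a term beyond the $j$-th must make a non-zero contribution. This gives $a_{j+1}\leq n\leq\tau_j$. Now $F_j$ represents $n-a_{j+1}$, so $F_{j+1}$ represents $n$ and $t(F_{j+1})>t(F_j)$. Since $t(F_0)=1$, the last claim follows by induction.
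\end{proof}

\section{Representations of Residue Classes}
\label{sec::local}

We start with a well-known description of the $p$-adic values of $P_m$.

\begin{lemma}
\label{lem::values}
For every prime $p$, the set $P_m(\ZZ_p)$ is either $\ZZ_p$ or of the form $\{c+uy^2\mid y\in\ZZ_p\}$ with $c\in\ZZ_p$ and $u\in\ZZ_p^{\times}$.
\end{lemma}
\begin{proof}
Put $u\coloneqq(m-2)/2$, so that $P_m(x)=ux^2+(1-u)x$. If $u\in\ZZ_p^{\times}$, then $1-u\in2\ZZ_p$, also when $p=2$, and we complete the square. If $u\in p\ZZ_p$, then the polynomial $P_m(x)$ reduces to $x$ modulo $p$. Otherwise $p=2$ and $m$ is odd, and $P_m(2x)=2(m-2)x^2-(m-4)x$ reduces to $x$ modulo $2$. In the last two cases, $P_m(\ZZ_p)=\ZZ_p$ by Hensel's lemma.
\end{proof}

\begin{proposition}
\label{prop::residues}
Suppose that a sum $H=\sum_{i=1}^sa_iP_{m_i}$ with $s\geq3$ has $t(H)>(2a_3)^4$. Then for all integers $n$ and $D\geq1$, the congruence $H(x)\equiv n\pmod D$ has a solution $x\in\ZZ^s$ with all $|x_i|\leq D$.
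\end{proposition}
\begin{proof}
It suffices to show that $H(\ZZ_p^s)=\ZZ_p$ for every prime $p$. Indeed, $2H$ has integer coefficients, so the Chinese remainder theorem then solves $2H(x)\equiv2n\pmod{2D}$, and we may reduce each $x_i$ modulo $2D$.

First let $p>2a_3$. Then $p\nmid2a_1a_2a_3$, so by Lemma \ref{lem::values} the set $H(\ZZ_p^s)$ contains a translate of the set of values of a form $u_1y_1^2+u_2y_2^2+u_3y_3^2$ with $u_i\in\ZZ_p^{\times}$. This form takes every value $z\in\ZZ_p$. To see this, note that $u_1y_1^2$ and $z-u_3-u_2y_2^2$ each take $(p+1)/2$ values modulo $p$, so they are congruent for some $y_1,y_2$. Then $(z-u_1y_1^2-u_2y_2^2)/u_3$ lies in $1+p\ZZ_p$ and is a square.

Now let $p\leq2a_3$. By Lemma \ref{lem::values}, each $a_iP_{m_i}(\ZZ_p)$ is a translate of a subset of $\ZZ_p$ that is closed under multiplication by the squares in $\ZZ_p$. Hence $H(\ZZ_p^s)$ is also a translate of such a set $S$. We have $0\in S$, and $S$ meets every class modulo $p^4$ because $t(H)>p^4$. Write a non-zero $z\in\ZZ_p$ as $p^{2e}z'$ with $e\geq0$ and $\ord_p(z')\in\{0,1\}$, and choose $\sigma\in S$ with $\sigma\equiv z'\pmod{p^4}$. Then $z'/\sigma\in1+p^3\ZZ_p$ is a square, so $z=p^{2e}(z'/\sigma)\sigma\in S$. Therefore $S=\ZZ_p$.
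\end{proof}

\section{Representations of an Arithmetic Progression}
\label{sec::progression}

The implied constants in this section are absolute. We first extract one square from five terms.

\begin{lemma}
\label{lem::square}
Suppose that $G=\sum_{i=1}^5a_iP_{m_i}$ satisfies $a_i(m_i-2)\leq B$ for all $i$. Then there are a vector $v\in\ZZ^5$ and a positive integer $w\ll B^3$ such that $G(zv)=w^2z^2$ for all $z\in\ZZ$.
\end{lemma}
\begin{proof}
Write $2G=Q-L$, where
$$
Q(x)\coloneqq\sum_{i=1}^5a_i(m_i-2)x_i^2,\qquad L(x)\coloneqq\sum_{i=1}^5a_i(m_i-4)x_i.
$$
The coefficients of $Q$ and $L$ are integers of absolute value at most $B$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle x,x\rangle=Q(x)$. The kernel $V$ of $L$ in $\QQ^5$ has dimension at least four, and $Q$ is positive-definite. Meyer's theorem, applied to $Q(x)-2x_0^2$ on $V\oplus\QQ$, therefore gives $\xi\in V$ with $Q(\xi)=2$. Choose such a $\xi$ and a positive integer $w$ with $v\coloneqq w\xi\in\ZZ^5$ so that $w$ is as small as possible. Then $G(zv)=w^2z^2$. We claim that $w\leq K^6$, where $K\coloneqq\lceil\sqrt{5B}\rceil$.

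Suppose that $w>K^6$. Reduce the points $0,\xi,\ldots,(w-1)\xi$ modulo $\ZZ^5$ into $[0,1)^5$. The resulting points are distinct by the minimality of $w$, and $L$ is an integer at each of them since $L(\xi)=0$. Cut $[0,1)^5$ into $K^5$ half-open cubes of side $1/K$. Some cube contains more than $K$ of the points. Any two values of $L$ on this cube differ by less than $5B/K\leq K$, so $L$ agrees at two of these points. Their difference $\delta$ lies in $V$, has the form $\delta=y+j\xi$ with $y\in\ZZ^5$ and $j\in\ZZ$, and satisfies
$$
0<Q(\delta)<5B/K^2\leq1.
$$
Reflect $\xi$ in the hyperplane orthogonal to $\delta$, setting
$$
\xi'\coloneqq\xi-\frac{2\langle\xi,\delta\rangle}{Q(\delta)}\,\delta,\qquad w'\coloneqq wQ(\delta).
$$
Then $\xi'\in V$, $Q(\xi')=2$, and $0<w'<w$. Substituting $\delta=y+j\xi$ and using $Q(\xi)=2$, we find
\begin{align*}
w'&=wQ(y)+2j\langle v,y\rangle+2j^2w\in\ZZ,\\
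w'\xi'&=\big(Q(y)-2j^2\big)v-2\big(\langle v,y\rangle+2jw\big)y\in\ZZ^5.
\end{align*}
This contradicts the minimality of $w$.
\end{proof}

\begin{proposition}
\label{prop::progression}
Suppose that $G=\sum_{i=1}^{15}a_iP_{m_i}$ satisfies $a_i(m_i-2)\leq B$ for all $i$. Then there is a positive integer $W\ll B^9$ such that $G$ represents every positive integer congruent to $W^2$ modulo $4W^2$.
\end{proposition}
\begin{proof}
Split $G$ into three sums with five terms each. Let $w_1,w_2,w_3$ be the integers given by Lemma \ref{lem::square}, and put $W\coloneqq w_1w_2w_3$. Each of the three sums represents $W^2z^2$ for every $z\in\ZZ$. Hence $G$ represents all the integers $W^2(z_1^2+z_2^2+z_3^2)$, and the three-square theorem completes the proof.
\end{proof}

\section{Proof of the Main Results}
\label{sec::main}

\begin{proof}[Proof of Theorem \ref{thm::main}]
Define the absolute constants $s\coloneqq(2\tau_2)^4$ and $A\coloneqq\tau_{s+14}$. We may assume that $A<t(F)<\infty$. By Lemma \ref{lem::escalation} with $k=s+14$, the sum $F$ has at least $s+15$ terms, and
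$$
a_3\leq\tau_2,\qquad a_{s+15}\leq A,\qquad t(F_s)>s\geq(2a_3)^4.
$$
Thus Proposition \ref{prop::residues} applies to $H\coloneqq F_s$. Moreover, $a_i(m_i-2)\leq B\coloneqq A\MM$ for $i\leq s+15$, so Proposition \ref{prop::progression} applies to the sum $G$ of the next fifteen terms. Let $W\ll\MM^9$ be the integer it provides, and put $D\coloneqq4W^2$.

Let $n>sBD^2$ be an integer. Choose $x\in\ZZ^s$ with $H(x)\equiv n-W^2\pmod D$ and all $|x_i|\leq D$. Since $P_m(z)\leq(m-2)z^2$ for $z\in\ZZ$, we have $H(x)\leq sBD^2$. So $n-H(x)$ is positive and congruent to $W^2$ modulo $4W^2$, and it is therefore represented by $G$. As $G$ and $H$ have no variable in common, $F$ represents $n$. It follows that
$$
t(F)\leq sBD^2=16sA\,\MM W^4\ll\MM^{37},
$$
with an absolute implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::KY}]
Every sum in $\mathcal{C}_{\MM}$ satisfies $\max_i(m_i-2)\leq\MM$, and $\mathcal{C}_{\MM}$ contains the non-universal sum $P_3$. By Theorem \ref{thm::main}, the finite truants of the sums in $\mathcal{C}_{\MM}$ have a maximum $\Gamma_{\MM}$, and
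$$
\Gamma_{\MM}\leq C\,\MM^{37}\leq C\,\MM^{43+\varepsilon}.
$$
A sum in $\mathcal{C}_{\MM}$ that represents $1,\ldots,\Gamma_{\MM}$ has truant greater than $\Gamma_{\MM}$ and is thus universal. The converse is trivial. Finally, a sum with truant exactly $\Gamma_{\MM}$ shows that no smaller constant has this property.
\end{proof}

\end{document}
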